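# Waiting Your Turn: Unbounded Queues in Lightly Loaded FIFO Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** I study first-in, first-out (FIFO) packet routing with independent Poisson traffic on fixed routes. With exponential service times, a node of nominal load $r$ holds $r/(1-r)$ packets on average, whatever the rest of the network looks like. I show that no bound of this kind survives when every service takes exactly one time step. For every $r>0$ there is an $L$ such that feedforward networks with loads at most $r$, and routes of at most $L$ nodes, can have arbitrarily large expected queue length at a node. The proof builds an amplifier, logic gates and a clock out of FIFO queues.

## 1. Statement of the Problem

### 1.1 The Problem

How long can the line get at a node that is almost always idle? One would like to answer without knowing the size of the surrounding network.

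A *network* has finitely many nodes and finitely many routes. A route is a sequence of distinct nodes. On each time step it receives a Poisson number of new packets, with a fixed mean, independently of all other routes and steps.

The packets that reach a node on a given step join the back of its queue in uniformly random order. The node then sends the packet at the front, if there is one. That packet reaches its next node on the following step. The *queue length* is the number of packets left waiting. The *nominal load* of a node is the total rate of the routes through it.

All my networks are feedforward, with loads below one. They have a unique stationary regime, and probabilities refer to it.

Suppose for a moment that time is continuous and service times are independent exponentials of mean one. Kelly's theorem [10] then says that the number of packets at a node of load $r$ is geometric, with mean $r/(1-r)$. Constant service times look more benign, so Kelly's formula is commonly used as an estimate for them too. A very weak justification would be the following.

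**Hypothesis 1.** *If all nominal loads are at most $r<1$ and all routes have at most $L$ nodes, then the expected queue length at each node is bounded by a function of $r$ and $L$.*

This fails at every load, however light.

**Theorem 1.** *For every $r\in(0,1)$ there is an $L$ with the following property. For every $B$ there is a feedforward FIFO network, with nominal loads at most $r$ and routes of at most $L$ nodes, in which some node satisfies*
$$\Pr[\text{queue length}\ge B]\ \ge\ r/2000 .$$

**Note:** The node is busy at most a fraction $r$ of the time, so this probability is best possible up to the constant. A packet whose entire route is that one node has expected delay at least $Br/2000$.

### 1.2 What's in this Paper

An adversary can build long queues by timing its injections. Poisson sources have no timing, so the network has to manufacture its own.

- Section 2 describes wide networks, in which a time-varying traffic rate acts as a signal.
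- Section 3 shows that a two-node cell amplifies such signals. Unit service times are essential here.
- Section 4 turns the amplifier into logic gates whose output carries more traffic than their input.
- Section 5 uses the gates to broadcast random bits, and derives from them a clock of any period.
- Section 6 uses the clock to sweep packets into ever larger piles, and proves Theorem 1.

### 1.3 Standardized Notation

The load $r$ is fixed throughout. Sequences are indexed by $\mathbb Z$. I write $\|x\|$ for the supremum norm, $*$ for convolution, and
$$\nabla x(t)=x(t)-x(t-1),\qquad \hat x(\omega)=\sum_t x(t)e^{-i\omega t}.$$
The positive constants $C$ and $c$ may change from line to line.

### 1.4 A Little History

- Stamoulis and Tsitsiklis [14] bounded delays on hypercubes and butterflies by comparison with a product-form network. Harchol-Balter and Wolfe [8] proved such a bound on the average delay for all networks with Markovian routing. They also found a network with fixed routes in which constant service is worse than exponential service. That example is the closest predecessor of Theorem 1.
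- Without Markovian routing, size-independent bounds are known for special topologies. Kahale and Leighton [9] treat arrays. Bradley [3] treats hot potato routing on the ring, points out that the comparison method is unavailable there, and proposes seeking such bounds for wider families.
- Bramson [4] proved stability at all loads below one for FIFO networks whose mean service times depend only on the node. This gives no bound uniform over networks. Against an adversary, FIFO can be unstable [1].
- Charny and Le Boudec [5] showed that worst-case FIFO delay admits no bound in terms of $r$ and $L$ once $r>1/(L-1)$. Their arrivals are adversarially timed. The repeated bunching in Section 6 is in the same spirit.
- For random traffic, the "negligible jitter" conjecture (see Bonald, Proutière and Roberts [2]) predicts that flows no burstier than Poisson stay that way inside a FIFO network. Theorem 1 rules out any general statement of that kind in the slotted model.
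- Rybko, Shlosman and Vladimirov [13] found spontaneous oscillations in mean-field networks with priorities. Gamarnik and Katz [6] made priority networks compute. Reliable computation with bundles of noisy lines is due to von Neumann [11].

## 2. Circuits

### 2.1 Bundles

I use two kinds of *cell*, each with packet classes 1 and 2. A *plain cell* is a single node. In a *tandem cell*, class 1 visits a private node and then a shared node, while class 2 visits only the shared node.

A *bundle* is a stream of packets whose nominal rate is a fixed multiple of a parameter $M\ge1$. Its *intensity* $X(t)$ is its number of packets on step $t$, divided by its nominal rate. Its *signal* is $X-1$.

**Definition.** A *circuit* starts from one or two input bundles of nominal rate $M$ and performs finitely many of the following operations. Each bundle is used once.

- *Source:* create a bundle of fresh Poisson packets.
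- *Split:* send each packet independently, with fixed probabilities, to one of several bundles or out of the network.
- *Merge* several bundles.
- *Delay* a bundle by a fixed number of steps.
- *Stage:* feed one or two bundles, as classes, into $\lceil wM\rceil$ copies of a cell, where $w>0$ is fixed. Each packet picks a copy uniformly at random. Each class leaves as a bundle.

A circuit describes a network of the kind in Section 1.1. Each packet can make all its choices at birth, which gives finitely many routes with independent Poisson arrivals. A node emits at most one packet per step, so a private chain of nodes attached to it produces an exact delay. Delays applied to fresh Poisson packets can be omitted.

I will write as if crossing a node took no time apart from waiting, and I will allow negative delays. To implement this, run the $i$th stage $iH$ steps late, for a large $H$. Run the private node of a tandem cell one step ahead of its shared node. All delays become nonnegative, and the output appears after a fixed latency. Route lengths depend on the circuit, but not on $M$.

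Input intensities will be at most $b$, a constant fixed in Section 3. Let $\Omega$ be the resulting set of input signals. It is compact in the product topology. A circuit is *safe* if its nominal loads are at most $r$, and each cell would receive less than $1/2$ packet per step on average even with every input held at intensity $b$.

### 2.2 The Mean Field

Given the input intensities, the *mean field* assigns a deterministic intensity to each bundle. Sources have intensity 1. Splits preserve intensity, merges take weighted averages, and delays translate. For a stage, feed a single cell with independent Poisson arrivals of the appropriate time-varying means, and normalize its expected output.**Lemma 1 (Mean Field Lemma).** *Fix a safe circuit. For all $M$, all $t$ and all inputs in $\Omega$, the actual intensity of each bundle at time $t$ differs from its mean-field value by at most $CM^{-1/4}$ in expectation. The same bound holds, in total variation, for the queue length at a plain cell.*

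*In the mean field, these quantities are continuous functions on $\Omega$, and the expected contents of the cells are uniformly bounded.*

**Proof.** Give each packet two units of work. For a given cell, let $V(t)$ be the backlog of a single server that receives the cell's work and does one unit per step. If $V(t)=0$, the cell is empty.

I first prove tail bounds, in the manner of [15]. For a bundle, let $\bar X$ be its long-run intensity when the inputs are held at $b$. I claim that for each $a'>\bar X$,
$$\Pr\Big[\sum_{s<i\le t}X(i)>a'(t-s)+k\Big]\le Ce^{-ck},\tag{1}$$
uniformly in $M$, the inputs, $s\le t$ and $k\ge0$.

This is clear for inputs and sources. Merges and delays preserve it, and so do splits, by a Chernoff bound. Suppose it holds for the bundles entering a stage. By safety and a Chernoff bound, the work reaching one cell during $(s,t]$ exceeds $t-s+k$ with probability at most $Ce^{-c(k+t-s)}$.

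Summing over $s$ gives uniform exponential tails for $V(t)$ and for the time since $V$ last vanished. By Jensen's inequality, the average of $V(t)$ over the cells of the stage also has an exponential tail. During $(s,t]$ the stage emits at most what it receives plus what it held at time $s$. This proves (1) for its outputs. The same argument works in the mean field, with expectations in place of averages.

Now let $\xi$ bound the expected errors in the bundles built so far, uniformly in time. Sources and splits add $O(M^{-1/2})$ to it. At a stage, start each cell empty $K$ steps before $t$. This changes its output at time $t$ with probability at most $Ce^{-cK}$, both in the network and in the mean field.

Condition on the incoming counts. During these $K$ steps, the arrivals to any two cells are close to independent Poisson variables. By the usual binomial approximation, the expected total variation error is $O(K/M)$. So the average output of the cells is within $O(\sqrt{K/M})$, in expectation, of the output computed from those Poisson variables. Changing their means to the mean-field values costs a further $O(K(\xi+1/M))$.

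Take $K$ to be a large multiple of $\log(M+1)$. After finitely many operations the error is $O((\log (M+1))^C M^{-1/2})$, which suffices. The same truncation proves the statements about queue lengths and continuity. ∎

### 2.3 Light Traffic

Feed a cell with independent Poisson arrivals of means $u_1(t)$ and $u_2(t)$. Let $N_k(t)$ be the expected number of class $k$ packets waiting in it at the end of step $t$. Its expected class $k$ output is then
$$u_k-\nabla N_k.\tag{2}$$
The next lemma is a light traffic expansion of a standard kind [12].

**Lemma 2.** *There is a $\theta>0$ such that, whenever all $u_k(t)\le\theta$,*
$$N_k(t)=\sum_{j\ge2}N_k^{(j)}(t).$$
*Here $N_k^{(j)}(t)$ is a translation-invariant homogeneous polynomial of degree $j$ in the arrival means on $[t-2j,t]$. Its coefficients have absolute sum at most $(2\theta)^{-j}$. For a plain cell, $N_k^{(2)}=u_k(u_1+u_2)/2$.*

**Proof.** For a finite configuration $S$ of arrivals, let $F(S)$ be the expected number of class $k$ packets waiting at time $t$. Put
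$$D(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}F(S'),$$
so that $F(S)=\sum_{S'\subseteq S}D(S')$.

If only finitely many means are nonzero, take expectations using the Poisson factorial moments. The degree $j$ term is $1/j!$ times a sum over $j$-tuples of arrivals. Each tuple contributes its $D$ times the product of its means.

Suppose the earliest of $j$ arrivals precedes $t-2j$. Then $V$ vanishes at some step between that arrival and $t$, and it vanishes there for every subconfiguration too. The earliest arrival therefore never affects $F$, and $D=0$. Arrivals after $t$ are irrelevant as well.

Hence the coefficients have absolute sum at most $j2^j(4j+2)^j/j!\le C^j$. General means follow by truncating the past. Finally, a lone packet never waits, and two packets at one node interact only if they arrive together. This gives the low-order terms. ∎

## 3. An Amplifier

With constant rates, a plain cell is reciprocal: each class affects the other's mean delay equally. A tandem cell is not. As in circuit theory, a failure of reciprocity can be converted into gain.

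**Lemma 3 (Gain Lemma).** *There is a one-stage circuit, in which no packet is created or removed, whose mean-field signal map satisfies*
$$\Phi(x)=A*x+O(\|x\|^2)\qquad(\|x\|\le1).$$
*The function $\hat A$ is smooth, $\hat A(0)=1$, and $\max|\hat A|>1$.*

**Proof.** First hold $u_1$ and $u_2$ constant. Then $N_k$ is the expected class $k$ waiting time generated per step. In a plain cell, $N_k/u_k$ is the same function of $u_1+u_2$ for both classes. Hence $\partial N_1/\partial u_2=\partial N_2/\partial u_1$ when $u_1=u_2$.

With at most three packets and both classes present, a tandem cell behaves differently only if two class 1 packets arrive together. Such a pair has weight $u_1^2/2$. Put the pair on step 0, add a class 2 packet, and record the expected extra waiting of (class 1, class 2):

| Class 2 arrives on | Step 0 | Step 1 | Total |
|---|---|---|---|
| Plain cell | $(1,1)$ | $(0,1)$ | $(1,2)$ |
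| Tandem cell | $(3/2,1/2)$ | $(1/2,1/2)$ | $(2,1)$ |

So, through degree three, the mixed terms of $N_1$ gain $u_1^2u_2/2$ and those of $N_2$ lose the same amount. For the tandem cell at $u_1=u_2=\lambda$, therefore,
$$\Delta:=\frac{\partial N_1}{\partial u_2}-\frac{\partial N_2}{\partial u_1}=\frac32\lambda^2+O(\lambda^3).$$
Fix $\lambda\le\min(r/4,\theta/2)$ so small that $\Delta>0$.

Let $H_{kl}(\omega)$ be the linear response of $N_k$ to a perturbation $e^{i\omega t}$ of $u_l$. By Lemma 2 it is smooth, and $H_{kl}(0)=\partial N_k/\partial u_l$.

Split the input in half, and advance the second half by $\tau$ steps. Feed the halves to a stage of tandem cells at nominal rate $\lambda$ per class. Then delay the second half by $\tau$ and merge. Lemma 2 gives the quadratic remainder, and (2) gives
$$\hat A(\omega)=1-\tfrac12(1-e^{-i\omega})\big(H_{11}+H_{22}+H_{12}e^{i\omega\tau}+H_{21}e^{-i\omega\tau}\big).$$
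At $\omega=\pi/(2\tau)$, the real part is $1+\omega\Delta/2+O(\omega^2)$. The implied constant does not depend on $\tau$, so a large $\tau$ makes this exceed 1. ∎

Set $b=1/\lambda+2$. Next, choose an interval $J\subset(0,\pi)$ close to a maximum of $|\hat A|$, together with constants satisfying
$$1<\Lambda_1<\inf_J|\hat A|,\qquad \max|\hat A|<\Lambda_2<\Lambda_1^2 .$$
Fix real sequences $g$ and $h$ with smooth, even, nonnegative Fourier transforms, compactly supported in $J\cup(-J)$. Choose them so that $g*h=h$ and $\|h\|_1=1/2$.

The next lemma gives unlimited amplification, with a distortion bound that does not depend on the gain.

**Lemma 4 (Amplifier Lemma).** *There are constants $C_1$ and $\epsilon_1\in(0,1/2]$ with the following property. For all $0<\epsilon\le\epsilon_1$ and all $\kappa,Y>0$, some circuit multiplies the nominal rate by at least $Y$ and maps every signal $y$ with $\|y\|\le\kappa$ to a signal within $C_1\epsilon^2$ of $(\epsilon/\kappa)\,g*y$.*

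**Proof.** Write $A^j$ for the $j$-fold convolution, and define $g_j$ by $\hat g_j=\hat g/\hat A^j$. Two integrations by parts bound the $t$th term of a sequence by $C/(1+t^2)$ times the $C^2$ norm of its transform. Thus
$$\|A^j\|_1\le C\Lambda_2^j,\qquad |g_j(t)|\le C\Lambda_1^{-j}/(1+t^2).$$

Let $\phi$ be the convolution of $1/(1+t^2)$ with a Fejér kernel whose transform is a narrow tent around 0. Then $\phi$ is summable and $\phi(t)\ge c/(1+t^2)$. Since $\hat A(0)=1$, a narrow enough tent gives $\|A^j*\phi\|_1=o(\Lambda_1^j)$. To see this, multiply $\hat A^j$ by a smooth cutoff equal to 1 on the tent.

For a suitable constant $C'$, the sequence
$$p=(\epsilon/\kappa)\,(g_n+C'\Lambda_1^{-n}\phi)$$
is nonnegative. For large $n$, its sum is less than $\min(1,1/Y)$, and
$$\|A^j*p*y\|\le C\epsilon\Lambda_1^{j-n}\quad(0\le j\le n),\qquad \|A^n*p*y-(\epsilon/\kappa)g*y\|\le\epsilon^2.\tag{3}$$
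Here $C$ is independent of $n,\epsilon,\kappa$ and $Y$. Fix such an $n$, and truncate $p$ to finite support, at worst doubling these bounds.

Form a bundle in which a fraction $p(k)$ of the nominal rate is the input delayed by $k$, and the rest is fresh traffic. Its signal is $x_0=p*y$, and its rate is at least $Y$ times the input rate. Pass it through $n$ copies of Lemma 3, so that $x_{j+1}=\Phi(x_j)$.

A familiar bootstrap (compare [7]) controls the nonlinearity. Suppose that $\|x_i\|$ is at most twice the first bound in (3) for all $i<j$. Since $\Lambda_1^2>\Lambda_2$,
$$\|x_j-A^j*x_0\|\le C\sum_{i<j}\Lambda_2^{j-i}\epsilon^2\Lambda_1^{2(i-n)}\le C\epsilon^2\Lambda_1^{2(j-n)} .$$
For small $\epsilon_1$ this continues the induction. The case $j=n$ proves the lemma. ∎

## 4. Gates

A *rule* assigns to the input signals a sequence $f$ with values in $[0,1]$. The value $f(t)$ must be a fixed continuous function of finitely many values $(g*x_i)(t-s)$, where the $x_i$ are the inputs.

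**Lemma 5 (Gate Lemma).** *Let $C_2=C_1+\|g\|_1$. For every rule and every $0<\epsilon\le\epsilon_1$ there is a safe circuit, called a gate, with these properties.*

1. *For all inputs in $\Omega$, its mean-field output signal $y$ satisfies $\|y-\epsilon h*f\|\le C_2\epsilon^2$.*
2. *Its output has nominal rate $2M$ and actual intensity at most $b$.*
3. *Its output contains no input packets, and the sums of $y$ over intervals are uniformly bounded.*

**Proof.** Work in the Banach space of bounded maps from $\Omega$ to $\ell^\infty(\mathbb Z)$. Call a map *available* if it is the mean-field output signal of a safe circuit. No condition is placed on the output rate, so bundles can be split and thinned as needed.

The zero map and the inputs themselves are available. Translates and convex combinations of available maps are available. Let $\mathcal V$ be their closed linear span.

*Products.* Let $y$ and $z$ be available. Feed them to plain cells as classes 1 and 2, each at a small nominal rate $\eta$. By Lemma 2, the class 1 output signal is
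$$y-\tfrac\eta2\nabla\big[(1+y)(2+y+z)\big]+O(\eta^2).\tag{4}$$
Letting $\eta\to0$ shows that $\nabla(y^2+yz)\in\mathcal V$. Subtract the case $z=0$. By bilinearity and continuity,
$$y,z\in\mathcal V\quad\Longrightarrow\quad\nabla(yz)\in\mathcal V.\tag{5}$$

*Signs.* Let $\mathcal K$ be the closed convex cone generated by the available maps whose outputs contain no input packets. It is translation invariant. Taking a fresh source for class 1 in (4) shows that $-\nabla z\in\mathcal K$ for every available $z$. Doing this twice gives $\nabla^2z\in\mathcal K$.

Let $\chi$ be a tent of height 1 and half-width $W$, centered at 0. Removing its central term leaves a nonnegative sequence, so $\nabla^2(\chi*z-z)\in\mathcal K$. Since $\|\nabla^2\chi\|_1=4/W$, it follows that $-\nabla^2z\in\mathcal K$. Therefore
$$\nabla^2\mathcal V\subseteq\mathcal K.\tag{6}$$

*Polynomials.* Write $h=\nabla^2h'$, where $\hat h'$ is smooth and has the same support as $\hat h$. Let $P$ be a product of $k$ translates of the sequences $g*x_i$. I claim that $h'*P\in\mathcal V$. This is clear for $k\le1$.

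For $k\ge2$, the map $h'*P$ is multilinear in $k$ copies of the inputs. Its kernel has a smooth Fourier transform $m(\omega_1,\dots,\omega_k)$. On the support of $m$, no $\omega_i$ is $0$ or $\pi$, and their sum is nonzero modulo $2\pi$.

For each binary bracketing $\mathcal B$ of the $k$ factors, in any order, repeated use of (5) gives a member of $\mathcal V$ with transform
$$m_{\mathcal B}=\prod_{S}\Big(1-e^{-i\sum_{j\in S}\omega_j}\Big).$$
Here $S$ runs over the bracketed groups. Translating the individual inputs multiplies this by any desired character.

The $m_{\mathcal B}$ have no common zero on the support of $m$. It suffices to show that a group of two or more frequencies with sum $s\ne0$ can be divided into two parts with nonzero sums. If some frequency differs from $s$, split it off. Otherwise all equal $s$, and there are at least three. Splitting off two of them then gives sums $2s$ and $-s$, both nonzero.

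Consequently
$$m=\sum_{\mathcal B}m_{\mathcal B}\cdot\frac{m\,\overline{m_{\mathcal B}}}{\sum_{\mathcal B'}|m_{\mathcal B'}|^2}.$$
Each fraction, extended by zero, is smooth, so its Fourier series converges absolutely. This proves the claim.

*Assembly.* By Weierstrass approximation and (6), $h*f\in\mathcal K$. So some safe circuit has an output $y_0$, containing no input packets, with $\|y_0/\kappa-h*f\|\le\epsilon$ for some $\kappa>0$. In particular, $\|y_0\|\le\kappa$.

Append Lemma 4, with $Y$ large enough to bring the rate to at least $2M$. Discard part of the input to make the rate exactly $2M$. Since $g*h=h$, property 1 follows. The amplifier handles no input packets, so the whole circuit is safe.

The last stage has $\lceil M/\lambda\rceil$ cells, and each contributes at most two packets per step after the merge. This gives property 2.

All output packets come from sources, whose mean-field signal is zero. By (2), each intervening stage changes interval sums by a bounded amount. This gives property 3. ∎

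## 5. A Clock

### 5.1 Encoding Bits

Since $\hat h$ is nonnegative, continuous and not identically zero,
$$h_1:=\sup_{t\ne0}|h(t)|<h(0).$$
Put $\Gamma=h(0)-h_1$, and choose an integer $R\ge1$ with $\sum_{|t|>R/2}|h(t)|\le\Gamma/10$. A sequence with values in $[0,1]$ is *sparse* if any two points of its support are more than $R$ apart.

Fix $\epsilon\le\epsilon_1$ with $C_2\|g\|_1\epsilon\le\Gamma/20$. Lemma 10 will impose one more smallness condition, depending only on constants already chosen. For a sparse bit sequence $\beta$, let
$$\mathcal G(\beta)=\{x:\ \|x-\epsilon h*\beta\|\le C_2\epsilon^2\}\subseteq\Omega .$$
These are the signals that *encode* $\beta$.

Choose disjoint closed intervals $I_0<I_1<I_2$ inside $(h_1+\Gamma/5,\ h(0)-\Gamma/5)$. Let $\psi_i$ be continuous, equal to 0 below $I_i$ and 1 above it, and linear on it. For a signal $x$, put $z=g*x/\epsilon$. Define two *decoding rules*, for $i=1,2$, by
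$$f'(t)=\psi_i(z(t))\prod_{0<|s|\le R}\big(1-\psi_0(z(t+s))\big).$$
The sequence $f'$ is sparse for every input, because $\psi_0=1$ wherever $\psi_i>0$.

Suppose that $f$ is sparse and
$$|z(s)-(h*f)(s)|\le\Gamma/10\qquad\text{for }|s-t|\le R.\tag{7}$$
For these $s$, the value $z(s)$ is at most $h_1+\Gamma/5$ if $f(s)=0$, and at least $h(0)-\Gamma/5$ if $f(s)=1$. Hence (7) implies
$$f'(t)=f(t)\ \text{ if }f(t)\in\{0,1\},\qquad f'(t)=\psi_i(z(t))\ \text{ otherwise.}\tag{8}$$

In particular, both rules recover $\beta$ from any signal in $\mathcal G(\beta)$. Their gates are the two *copy gates*. Lemma 5 also supplies gates for AND, AND-NOT and OR of two decoded inputs. These work correctly in the mean field whenever the inputs and the result are sparse.

Pad these five gates to a common latency. Define the *shift gate* to be the first copy gate followed by one extra step of delay. I will use no other gates. A packet born in one gate leaves the network no later than the next, so networks of gates have uniformly bounded route length.

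### 5.2 A Source of Bits

**Lemma 6 (Broadcast Lemma).** *There is an infinite chain of copy gates, with successive signals $x_n$ and nominal rates $M_n=2^nM_0$, and a random sparse bit sequence $\sigma$, such that:*

1. *The sequence $\sigma$ is stationary and mixing, and $0<\Pr[\sigma(0)=1]<1$.*
2. *The distance from $x_n$ to $\mathcal G(\sigma)$, in a metric for the product topology, tends to zero in probability.*

**Proof.** Let $x_0$ be the output signal of a stage of plain cells, fed by a source at rate $\lambda$ per cell. Let $f_n$ be the decoding of the actual signal $x_n$ by the $n$th gate. The choice between the two rules will be made below.

Condition on everything upstream of gate $n$. The gate's own randomness is independent of this. By Lemmas 1 and 5 and Markov's inequality, $z_{n+1}=g*x_{n+1}/\epsilon$ satisfies (7), with $f=f_n$ and $t=0$, except with conditional probability at most
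$$\delta_n=CM_n^{-1/4}.$$
Take $M_0$ so large that $\sum\delta_n<1/2$.

Let $v_n=\Pr[0<f_n(0)<1]$. Since $I_1$ and $I_2$ are disjoint, one value of $i$ satisfies
$$\Pr[\,0<f_n(0)<1,\ z_{n+1}(0)\in I_i\,]\le v_n/2 .$$
Use that rule in gate $n+1$. Then (8) gives
$$v_{n+1}\le v_n/2+\delta_n,\qquad \Pr[f_{n+1}(0)\ne f_n(0)]\le v_n+\delta_n .$$
Both right-hand sides are summable. By Borel–Cantelli and stationarity, each $f_n(t)$ is eventually constant, with a value $\sigma(t)\in\{0,1\}$.

The limit is sparse. It is a translation-equivariant function of independent, identically distributed data indexed by time, so it is mixing. Assertion 2 follows from Lemmas 1 and 5, because $h$ is summable.

It remains to show that $\sigma$ is nonzero. On any finite window, the first stage can produce any prescribed counts up to its number of cells, with positive probability. If $M_0$ is large, it can therefore approximate the signal $\epsilon h$ well enough that $f_0(0)=1$. By (8), that bit survives every gate with conditional probability at least $1-\sum\delta_n>0$. ∎

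### 5.3 From Random Bits to Periodic Ones

**Lemma 7 (Clock Lemma).** *Let $T>2R$, and let $\beta$ be a sparse $T$-periodic bit sequence supported in $[0,T/2)+T\mathbb Z$. For every $N$, some finite circuit of gates maps $\mathcal G(\sigma)$ into $\mathcal G(\beta')$, where $\beta'$ is a sparse function of $\sigma$ with the following property.*

*There are disjoint events $G_0,\dots,G_{T-1}$, each of probability at least $1/(2T)$, such that on $G_j$ the sequence $\beta'$ agrees on $[-N,N]$ with $\beta$ translated by $j$.*

**Proof.** Take the AND of many widely separated translates of $\sigma$, and call its ones *markers*. By mixing, their density can be made positive and as small as desired. By ergodicity, they recur.

Place a *tick* at time $t$ if the latest marker at or before $t$ is at $t-kT$, for some $1\le k\le K$. Ticks are at least $T$ apart. Obtain $\beta'$ by placing one period of $\beta$ after each tick. This sequence is sparse.

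These operations use finitely many shifts, ANDs, AND-NOTs and ORs. Every intermediate sequence is contained in a translate of $\sigma$, of the ticks, or of $\beta'$, so it is sparse. Insert copy gates to equalize depths.

Make the marker density small, and then make $K$ large. With probability at least $1/2$, the ticks on $[-N-3T,N+3T]$ then form one full residue class modulo $T$. Some residue has probability at least $1/(2T)$. By stationarity, every residue has at least this probability on the smaller window $[-N-T,N+T]$. These are the events $G_j$. ∎

## 6. Piling Up

### 6.1 Pulses and Sweeps

Until Section 6.3, everything takes place in the mean field. Set
$$a=r/48,\qquad n_*=\lceil80/a\rceil,\qquad \nu=2n_*+38 .$$
Thus $160\le a\nu\le161$.

**Definition.** An intensity $X$ is a *pulse of size $q$* if $aX\le1/8$ outside the windows $[0,q)+T\mathbb Z$, and the sum of $aX$ over each window lies between $4q$ and $8q$.

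I will send a fresh source of *probes* through a series of stages of plain cells, as class 1. The class 2 packets are *drivers*, and leave after one node. Let $E_t$ be the exit time of a test packet that enters at time $t$ and meets independent cells. By the Poisson property, the probes' output intensity at time $s$ is $\sum_t\Pr[E_t=s]$.

The probes' own contribution to the arrival means can be made as small as desired. Indeed, delays at a stage have uniform exponential tails, so the stage increases the supremum of the probe intensity by a bounded factor. There are finitely many stages, and the probe rate is chosen last.

**Definition.** Put $\ell=\nu q$, and suppose $T\ge2\ell$. The probes undergo a *sweep of size $q$*, with constant $K$, if two conditions hold. First, for each $t\in[-q,T-q)$, with probability at least $1-K/q$,
$$\begin{aligned}
E_t&\in[\ell-37q,\ \ell+q) &&\text{if } q\le t<\ell,\\
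E_t&\in[-2q,\ \ell+q) &&\text{if } -q\le t<q,\\
|E_t-t|&\le q &&\text{if } \ell\le t<T-q,
\end{aligned}\tag{9}$$
and likewise in every period. Second, for all $t$,
$$\Pr[|E_t-t|\ge k]\le Kq/k^2\qquad(k\ge Kq).\tag{10}$$

**Lemma 8.** *If $q$ is large in terms of $K$ and $a$, the average of $q$ consecutive translates of a sweep's output is a translate of a pulse of size $39q$.*

**Proof.** Call a probe *stray* if it violates (9). Normalize to one probe per entry time. By the two conditions, the expected number of strays exiting in any interval of length at most $40q$ is $O_K(1)$.

Let $P=[\ell-37q,\ell+q)$. An interval of $q$ steps that misses $P+T\mathbb Z$ receives non-stray probes from at most $2q+3q$ entry times. So the averaged intensity is at most 6 outside the windows $[\ell-37q,\ell+2q)+T\mathbb Z$. Note that $6a\le1/8$.

The sum over such a window is at least the mass exiting in $P$, which is at least $\ell-2q$. It is at most the mass exiting in $[\ell-38q,\ell+2q)$, which is at most $\ell+5q$. After multiplication by $a$, both bounds lie between $4\cdot39q$ and $8\cdot39q$. ∎

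### 6.2 Making Sweeps

**Lemma 9 (Bulldozer Lemma).** *If $T\ge2\nu q$, translates of a pulse of size $q$ can drive a sweep of size $q$. It has $n_*$ stages, and its constant depends only on $a$.*

**Proof.** Drive stage $j$, for $0\le j<n_*$, by the pulse translated by $2qj$, at nominal rate $a$ per cell. Make the probe arrival means at most $1/8$.

Consider stage 0. With probability $1-O(1/q)$, at least $3q$ drivers arrive during $[0,q)$. By FIFO, a probe arriving at time $q$ or later then leaves at time $3q$ or later. Repeating this at each stage gives
$$t\ge q\quad\Longrightarrow\quad E_t\ge q+2n_*q=\ell-37q,\tag{11}$$
except with probability $O(n_*/q)$.

For upper bounds, let $U[s,t]$ count the arrivals at a cell of stage 0, other than the test packet. The test packet waits at most
$$W(t)=\sup_{s\le t}\big(U[s,t]-(t-s)\big),$$
and $t+W(t)$ is nondecreasing.

Suppose $t\notin[0,40q)+T\mathbb Z$. If $[s,t]$ meets $k$ pulse windows, then $t-s\ge39qk$. The mean of $U[s,t]$ is therefore at most
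$$(t-s+1)/4+8qk\le(t-s)/2+1/4 .$$
Since $\mathrm E\,2^U=e^{\mathrm E U}$ and $e^{1/2}<2$, a union bound gives $\Pr[W(t)\ge m]\le C2^{-m}$. If $t$ lies inside $[0,40q)+T\mathbb Z$, apply this bound at the first later time outside that set.

The translated exceptional sets of all the stages lie in $Z=[0,\ell)+T\mathbb Z$. Let $\Xi$ be the number of steps outside $Z$ that the probe spends waiting. The bound just proved gives $\mathrm E\,\Xi^2\le Cn_*^2$.

If $\Xi<q$ and the lower bound (11) holds, then (9) holds. Also $0\le E_t-t\le\ell+2\Xi$, because $T\ge2\ell$. Chebyshev's inequality finishes the proof. ∎

The recursion needs a first sweep, driven only by the faint output of a gate.

**Lemma 10 (First Push).** *If $\epsilon$ was chosen small enough, there is a $K$ with the following property for all large $q$ and all $T\ge2\nu q$.*

*Let $\beta$ be $T$-periodic, with its ones in $[0,T)$ at the multiples of $R+1$ in $[0,\nu q)$. Let $y\in\mathcal G(\beta)$ be the output signal of a copy gate. Then translates of $y$ can drive a sweep of size $q$ with constant $K$. The number of stages a probe visits does not depend on $T$.*

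**Proof.** Drive a plain cell with arrival means $\eta(1+y)$. A test packet waits for the existing queue and, on average, half of the simultaneous arrivals. By Lemma 2, its mean delay at time $t$ is
$$\tfrac\eta2(1+y(t))+\tfrac{\eta^2}2(1+y(t-1))^2+O(\eta^3).$$
The other probes contribute an arbitrarily small additional error.

At each hop, let the probe choose uniformly among $W$ stages, driven by $W$ consecutive translates of $y$. Take $W$ to be a multiple of $R+1$. Interval sums of $y$ are bounded, so the mean delay becomes
$$w+\tfrac{\eta^2}2\langle y^2\rangle+O(\eta/W)+O(\eta^3),\qquad w=\tfrac\eta2+\tfrac{\eta^2}2 .$$
Here $\langle y^2\rangle$ is an average over $W$ consecutive steps.

At each one of $\beta$ we have $y\ge\epsilon h(0)/2$. So, well inside $[0,\ell)$,
$$\langle y^2\rangle\ge c_0\epsilon^2,\qquad c_0=\frac{h(0)^2}{4(R+1)}.$$
Far from $[0,\ell)+T\mathbb Z$, on the other hand, $|y|\le2C_2\epsilon^2$.

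Require $\epsilon^2\le c_0/(480\nu C_2^2)$. Put $\gamma=c_0\epsilon^2\eta^2/4$ and $\gamma'=\gamma/(30\nu)$. Choose $\eta$ small, then $W$ large, and finally the probe rate small, so that all the error terms total at most $\gamma'/2$.

Use $n_0=\lceil2\ell/\gamma\rceil$ hops, translating the drivers of hop $j$ by $\lfloor jw\rfloor$. Follow the probe's time after $j$ hops, minus $jw$. This is a walk whose steps have bounded second moments. For a constant $D$ independent of $q$ and $T$, its drift is:

- at least $-\gamma'$ everywhere;
- at least $\gamma$ on $[D,\ell-D)+T\mathbb Z$;
- at most $\gamma'$ outside $[-D,\ell+D)+T\mathbb Z$.

For large $q$, both $D$ and $\gamma'n_0$ are at most $q/10$. Kolmogorov's and Chebyshev's inequalities show that the following holds with probability $1-O(1/q)$: every step has size at most $q/10$, and the martingale part changes by at most $q/10$ over every range of hops.

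On this event the walk never loses more than $q/5$. A walk starting in $[q,\ell)$ thus stays above $D$. It must reach $\ell-D$, since otherwise it would gain at least $2\ell-q/10$. So it ends above $\ell-q$.

While the walk remains outside $[-D,\ell+D)+T\mathbb Z$, it gains at most $q/5$. Hence a walk starting at $t\in[-q,T-q)$ ends no higher than
$$\max(t,\ \ell+D+q/10)+q/5 .$$
These bounds give (9), once the output is translated back by $\lfloor n_0w\rfloor$. The total drift is $O(q)$ and the martingale has variance $O(q)$, which gives (10). ∎

### 6.3 The Payoff

**Proof of Theorem 1.** Fix $q_0$ large enough for Lemma 10, and for Lemma 8 with the constants of Lemmas 9 and 10. All choices so far depend only on $r$.

Given $B$, put $q_j=39^jq_0$. Choose $m\ge1$ so large that $q_m\ge B$, and set $T=2\nu q_{m-1}$. Let $\beta$ be the sequence of Lemma 10 for $q=q_0$.

Start from the output $y\in\mathcal G(\beta)$ of a copy gate. Lemmas 10 and 8 produce a pulse of size $q_1$. Lemmas 9 and 8 then produce pulses of sizes $q_2,\dots,q_m$. Feed the last one to a final stage of plain cells at nominal rate $a$.

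If $q_m$ is large, at least $3q_m$ packets reach a final cell during the pulse window with probability at least $3/4$. So at each of the $q_m$ times in $[q_m,2q_m)$, its queue length is at least $B$ with probability at least $3/4$.

*Route lengths.* This construction uses long translations, which must not be implemented by long routes. Mean-field maps commute with translation. So unfold the construction into a tree, with a separate copy for each use of a signal, and push all translations to the leaves. The unit transit times of the nodes can be absorbed there too.

After a common shift, the leaves need translates of $y$ by amounts in some finite range $[0,D']$. Supply each leaf from a common input through a chain of $D'+1$ gates. Use the required number of shift gates, and the first copy gate elsewhere. These chains output exact translates of one signal $y$. If their common input encodes $\beta$, so does $y$. Scale the stage sizes down by a constant so that there is enough input for all the leaves.

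Call the resulting safe circuit the *concentrator*. A packet born in one of its gates visits at most two gates, or one gate and one further node. A probe visits at most $\max(n_0,n_*)+1$ nodes. These bounds are independent of $B$.

*Supplying the input.* Let $F(x)$ be the mean-field probability that a final cell has queue length at least $B$ at time 0, when the concentrator's input is $x$. There are $q_m$ translates of $\beta$, distinct modulo $T$, on whose encodings $F\ge3/4$.

By Lemma 1, $F$ is uniformly continuous on $\Omega$. Since $h$ is summable, there is an $N$ with the following property: $F\ge1/2$ on $\mathcal G(\beta')$ whenever a sparse $\beta'$ agrees on $[-N,N]$ with one of those translates.

Put the circuit of Lemma 7 in front of the concentrator. The combination is a fixed safe circuit. Feed it with the output $x_n$ of the first $n$ gates of Lemma 6. Condition on $x_n$ and apply Lemma 1, including its continuity statement. Lemmas 6 and 7 then give
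$$\liminf_{n\to\infty}\Pr[\text{final queue length}\ge B]\ \ge\ q_m\cdot\frac1{2T}\cdot\frac12=\frac{39}{8\nu}\ \ge\ \frac{39\,r}{8\cdot161\cdot48}\ >\ \frac r{2000}.$$

A large finite $n$ supplies the required network. It is feedforward, and its nominal loads are at most $r$. Its route lengths are bounded in terms of the six gates, $n_0$ and $n_*$, and hence in terms of $r$ alone. ∎

## 7. Future Work

- Theorem 1 concerns the worst node, and the worst route. Is the delay averaged over *all* packets bounded by a function of $r$ and $L$? The construction does not decide this, because the gates carry most of the traffic.
- The recursion in Lemma 9 needs routes of only $O(1/r)$ nodes. The gates and the first push need far longer ones, and I have not estimated them. Does Hypothesis 1 already fail for $L=O(1/r)$, as its adversarial counterpart does [5]?
- I have worked in discrete time. I expect the theorem to hold in continuous time as well, but the encoding of Section 5 would have to be changed.
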